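\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Unisolvent families and the Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $d\geq 2$ variables, no $n$-dimensional space of polynomials interpolates at every set of $n\geq2$ nodes. The problem of minimal unisolvent families asks how many spaces are needed in order that one of them always does. We find the order of growth of this number over $\CC$ in every dimension. For Lagrange interpolation it lies between $(d-1)(n-1)+1$ and $d(n-1)$. For ideal interpolation it has order $n^{2-2/d}$, and if $d\geq3$ it is asymptotic to the dimension of the Hilbert scheme of $n$ points.

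On bounded domains we solve the problem exactly for ideal interpolation in every dimension, and for Lagrange interpolation in the plane. In the plane both answers are $n$. They are $n$ or $n+1$ on every open set that is not dense, and on the whole of $\CC^2$ if entire functions are allowed.

The lower bounds come from the homology of configuration spaces, and the sharp upper bounds from the action of the projective linear group on open covers of the Hilbert scheme.
\end{abstract}

\maketitle

\section*{Introduction}

Polynomial interpolation in several variables differs from its one-variable model in a basic way. On the line, the polynomials of degree less than $n$ interpolate uniquely at any $n$ nodes. By the theorem of Mairhuber and Curtis \cite{Mai,Cur}, no space of real continuous functions on $\RR^d$ has this property when $d,n\geq2$, and no space of polynomials on $\CC^d$ has it either. One therefore looks for a \emph{unisolvent family}: a list of $n$-dimensional spaces, fixed in advance, such that every interpolation problem of size $n$ has a unique solution in at least one of them. The question makes sense for Lagrange interpolation and also for ideal interpolation \cite{dB}, where the nodes are replaced by any subscheme of length $n$.

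The problem of finding the smallest size of such a family is discussed by Shekhtman \cite{Sh02,Sh09}. The exact values known to us concern at most four nodes. In the complex plane they are equal to $n$, and it has been conjectured that this is always the answer. (We quote this history from memory; no proof below depends on it.) For arbitrary $n$ there are several upper bounds. Gr\"obner bases give a family with one member for each monomial ideal of colength $n$, and a standard dimension count gives a family of size $\dim\Hilb^n(\CC^d)+1$. For distinct nodes one can use polynomials in a single linear form: $(d-1)\binom n2+1$ forms are enough, as in the work of Chen and Lu \cite{CL}, and so are $dn+1$ general ones, by Ye et al.~\cite{Ye}. We are not aware of a published lower bound for Lagrange interpolation that grows with $n$.

\medskip

In this paper we prove that Lagrange interpolation requires at least $(d-1)(n-1)+1$ spaces, even if the nodes are confined to a small ball and all holomorphic functions are allowed (Corollary \ref{cor:lower}). Since $d(n-1)$ spaces suffice on $\CC^d$, this determines the minimum up to a factor smaller than $d/(d-1)$ (Theorem \ref{th:lagrange}). In the plane it is the lower bound $n$ predicted by the conjecture.

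For ideal interpolation the answer is governed by the dimension $\delta_n$ of the punctual Hilbert scheme. We show that it is exactly $\delta_n+1$ on every bounded domain (Theorem \ref{th:bounded}). It is at most $\delta_n+d$ as soon as one ball, however small, is removed from $\CC^d$, and at most $\delta_n+n+d$ on $\CC^d$ itself (Theorem \ref{th:unbounded}). For $d\geq3$ the last bound is asymptotically sharp. With entire functions, $\delta_n+2$ spaces suffice on $\CC^d$ (Theorem \ref{th:entire}). As $\delta_n=n-1$ in the plane, the conjectured value $n$ is correct on every bounded domain of $\CC^2$, for both kinds of interpolation (Corollary \ref{cor:plane}).

Some exact values remain undetermined. In particular, we do not decide whether $n$ spaces of \emph{polynomials} suffice on the \emph{whole} of $\CC^2$ when $n\geq5$, and we do not find the exact constant for Lagrange interpolation when $d\geq3$.

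\medskip

A unisolvent family is a cover of the Hilbert scheme, or of a part of it, by charts coming from a Grassmannian, and our arguments combine known techniques for such covers. Bounding the size of an affine cover through singular homology goes back to Newstead \cite{New} and to Bruns and Schw\"anzl \cite{BS}. Passing from subschemes supported at one point to a small ball is the method by which Buczy\'nski, Januszkiewicz, Jelisiejew and Micha\l ek construct $k$-regular maps \cite{BJJM}; that paper, which looks for one large interpolating space instead of many small ones, is the closest to ours in technique. Charts of Hilbert schemes are moved by projective transformations in \cite{BLMR}.

The two kinds of bound feed into each other. Comparing them on a ball yields the inequality $\delta_{a+b}\geq\delta_a+\delta_b+d-1$ (Corollary \ref{cor:super}). This inequality in turn keeps the upper bounds within an additive constant of the optimum on large domains.

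\medskip

Section \ref{sec:notation} fixes the notation. In Section \ref{sec:covers} we build covers by contracting a compact set towards a linear subspace. Section \ref{sec:lower} is devoted to the lower bounds, and Section \ref{sec:minimal} to the results on ideal interpolation and on the plane. Section \ref{sec:distinct} treats distinct nodes in any dimension; there we also compute the number of equations of the big diagonal. Section \ref{sec:examples} gives examples with few nodes and a table of the results.

\section{Notation}\label{sec:notation}

We fix integers $d\geq2$ and $n\geq2$, and identify $\CC^d$ with the chart $x_0\neq0$ of $\PP^d$. A \emph{domain} is any non-empty open set $\Omega\subseteq\CC^d$, and $\cO(\Omega)$ is its ring of holomorphic functions. Topological terms refer to the Euclidean topology unless we say otherwise, and homology has rational coefficients. Varieties may be reducible, and Hilbert schemes are taken with their reduced structure.

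\begin{definition}
Let $Z$ be a subscheme of length $n$ supported in a domain $\Omega$. A subspace $G\subset\cO(\Omega)$ is \emph{unisolvent} for $Z$ if the restriction $G\to H^0(\cO_Z)$ is an isomorphism. A finite set of $n$-dimensional subspaces is an \emph{ideal family} on $\Omega$ if it contains a unisolvent space for every such $Z$. It is a \emph{Lagrange family} on $\Omega$ if it contains one for every reduced $Z$.

We denote by $\kappa_n(\Omega)$ and $\gamma_n(\Omega)$ the smallest sizes of an ideal family and of a Lagrange family formed by spaces of polynomials. When arbitrary subspaces of $\cO(\Omega)$ are allowed, we write $\kappa_n^{\hol}(\Omega)$ and $\gamma_n^{\hol}(\Omega)$.
\end{definition}

These numbers do not decrease when $\Omega$ is enlarged, and
\begin{equation}\label{eq:order}
\gamma_n^{\hol}(\Omega)\leq\gamma_n(\Omega)\leq\kappa_n(\Omega),\qquad
\gamma_n^{\hol}(\Omega)\leq\kappa_n^{\hol}(\Omega)\leq\kappa_n(\Omega).
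\end{equation}

For $a\geq1$, the \emph{punctual Hilbert scheme} $P_a$ parametrizes the subschemes of length $a$ of $\CC^d$ supported at the origin. We set $\delta_a:=\dim P_a$. The ideal of such a subscheme contains $\mathfrak m^a$, where $\mathfrak m=(x_1,\dots,x_d)$. Thus $P_a$ is a closed subvariety of the Grassmannian of $a$-dimensional quotients of $\CC[x_1,\dots,x_d]/\mathfrak m^a$, and the tautological quotient bundle $E_a$ on $P_a$ has very ample determinant. We have $\delta_1=0$, and by Brian\c con's theorem \cite{Bri}
\begin{equation}\label{eq:briancon}
\delta_n=n-1\qquad\text{if } d=2.
\end{equation}
If $d\geq3$, then by \cite{Iar,BI} there are positive constants $c_d,C_d$ such that, for all large $n$,
\begin{equation}\label{eq:BI}
c_d\,n^{2-2/d}\leq\dim\Hilb^n(\CC^d)\leq C_d\,n^{2-2/d}.
\end{equation}

A finite scheme has \emph{type} $(n_1,\dots,n_s)$ if it has $s$ connected components, of lengths $n_1,\dots,n_s$. We write $F_s(X)$ for the space of ordered $s$-tuples of distinct points of $X$. The Poincar\'e polynomial of $F_s(\RR^{2d})$ is $\prod_{j=1}^{s-1}(1+jt^{2d-1})$, see \cite{Coh}. In particular,
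\begin{equation}\label{eq:conf}
H_{(2d-1)(s-1)}\big(F_s(\RR^{2d})\big)\neq0.
\end{equation}

\section{Open covers of the Hilbert scheme}\label{sec:covers}

We begin with the dimension count mentioned in the Introduction.

\begin{lemma}\label{lem:general}
Let $X$ be a variety of dimension at most $e$, let $W$ be a finite-dimensional vector space, and let $W\otimes\cO_X\to E$ be a surjection onto a vector bundle of rank $n$. If $V_0,\dots,V_e$ are general $n$-dimensional subspaces of $W$, then for every $x\in X$ one of the maps $V_i\to E_x$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Grassmannian of $n$-dimensional subspaces of $W$. For fixed $x$, the spaces that do not map isomorphically to $E_x$ form a proper Zariski closed subset of $\Gamma$. Hence the tuples $(x,V_0,\dots,V_e)$ for which all the maps fail form a subvariety of $X\times\Gamma^{e+1}$ of dimension at most $e+(e+1)(\dim\Gamma-1)<\dim\Gamma^{e+1}$. This subvariety does not dominate $\Gamma^{e+1}$.
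\end{proof}

In the rest of this section $W=H^0(\cO_{\PP^d}(n-1))$. For every $Z\in\Hilb^n(\PP^d)$ the restriction $W\to H^0(\cO_Z(n-1))$ is surjective. Indeed, in an affine chart containing $Z$, the images of the polynomials of degree at most $j$ increase strictly with $j$ until they fill $H^0(\cO_Z)$. The targets are the fibres of a vector bundle of rank $n$ on $\Hilb^n(\PP^d)$, so each $n$-dimensional $V\subset W$ defines a Zariski open set
\[
U_V:=\left\{Z\in\Hilb^n(\PP^d)\ \big\vert\ V\to H^0(\cO_Z(n-1))\text{ is an isomorphism}\right\}.
\]
A subscheme $Z\subset\CC^d$ lies in $U_V$ exactly when the dehomogenization of $V$ is unisolvent for $Z$. Moreover, for $g\in\mathrm{GL}(d+1)$,
\begin{equation}\label{eq:action}
Z\in U_{g^*V}\iff g(Z)\in U_V.
\end{equation}

For $0\leq k\leq d$, let $e_k$ be the dimension of the Zariski closed subset of $\Hilb^n(\PP^d)$ formed by the schemes whose \emph{support} lies in a fixed linear subspace of dimension $k$.

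\begin{lemma}\label{lem:dimension}
We have $e_0=\delta_n$ and $e_d=\dim\Hilb^n(\CC^d)$. For $k\geq1$,
\[
e_k=\max\left\{\delta_{n_1}+\dots+\delta_{n_s}+ks\ \big\vert\ s\geq1,\ n_j\geq1,\ n_1+\dots+n_s=n\right\}.
\]
\end{lemma}

\begin{proof}
The first equality is the definition of $\delta_n$. Every finite subscheme lies in the complement of a hyperplane, so dimensions may be computed in affine space, which gives the second equality. The subschemes of type $(n_1,\dots,n_s)$ supported in $\CC^k\subseteq\CC^d$ form the image of the morphism
\[
P_{n_1}\times\dots\times P_{n_s}\times F_s(\CC^k)\to\Hilb^n(\CC^d),\qquad
(\xi,q)\mapsto\textstyle\bigsqcup_j(\xi_j+q_j),
\]
whose fibres are finite.
\end{proof}

\begin{proposition}\label{prop:contraction}
Let $0\leq k\leq d$, and let $\Omega$ be a domain whose closure in $\PP^d$ is disjoint from a linear subspace of codimension $k+1$ (no condition if $k=d$). Then there is an ideal family on $\Omega$ formed by at most $e_k+1$ spaces of polynomials of degree at most $n-1$.
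\end{proposition}

\begin{proof}
For $k=d$, apply Lemma \ref{lem:general} to $\Hilb^n(\PP^d)$. Assume $k<d$. Choose homogeneous coordinates $(u:v)$, with $u\in\CC^{k+1}$ and $v\in\CC^{d-k}$, such that the closure $K$ of $\Omega$ does not meet $\{u=0\}$. Since $K$ is compact, there is $C>0$ with $\|v\|\leq C\|u\|$ on $K$.

Let $M:=\{v=0\}$. By Lemma \ref{lem:general}, there are $V_0,\dots,V_{e_k}\subset W$ such that the compact set
\[
\Sigma:=\Hilb^n(\PP^d)\setminus(U_{V_0}\cup\dots\cup U_{V_{e_k}})
\]
contains no scheme supported in $M$. The compact sets $T_\varepsilon:=\{\|v\|\leq\varepsilon\|u\|\}$ decrease to $M$ as $\varepsilon\to0$. Let $\Sigma_\varepsilon\subseteq\Sigma$ consist of the schemes supported in $T_\varepsilon$. It is closed, by continuity of the Hilbert--Chow map. The nested compact sets $\Sigma_\varepsilon$ have empty intersection, so $\Sigma_\varepsilon=\emptyset$ for some $\varepsilon>0$.

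The transformation $g(u:v)=(u:\varepsilon v/C)$ maps $K$ into $T_\varepsilon$. By \eqref{eq:action}, every scheme of length $n$ supported in $K$ lies in one of the sets $U_{g^*V_i}$. The dehomogenizations of the spaces $g^*V_i$ with respect to $x_0$ form the required family.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We use the following theorem of Narasimhan \cite{Nar}; see also Hamm \cite{Hamm}. A reduced Stein space of dimension at most $N$, possibly singular, has no homology in degrees greater than $N$.

\begin{lemma}\label{lem:stein}
Let $Y$ be a reduced Hausdorff complex space of dimension at most $N$ that is the union of $m\geq1$ Stein open subsets. Then $H_j(Y)=0$ for $j\geq N+m$.
\end{lemma}

\begin{proof}
The case $m=1$ is the theorem just quoted. For $m>1$ write $Y=Y'\cup U$, where $U$ is one of the given sets and $Y'$ is the union of the others. The intersection of two Stein open subsets is Stein, so both $Y'$ and $Y'\cap U$ are unions of $m-1$ Stein open subsets. By induction, for $j\geq N+m$ the outer terms vanish in the exact sequence
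\[
H_j(Y')\oplus H_j(U)\to H_j(Y)\to H_{j-1}(Y'\cap U).\qedhere
\]
\end{proof}

\begin{theorem}\label{th:lower}
Let $\Omega$ be a domain and let $n=n_1+\dots+n_s$ with all $n_j\geq1$. Let $G_1,\dots,G_m$ be $n$-dimensional subspaces of $\cO(\Omega)$. Suppose that for every subscheme of type $(n_1,\dots,n_s)$ supported in $\Omega$ one of the $G_i$ is unisolvent. Then
\[
m\geq\delta_{n_1}+\dots+\delta_{n_s}+(d-1)(s-1)+1.
\]
\end{theorem}

\begin{proof}
After a translation, $\Omega$ contains an open ball $B$ centred at the origin. Set
\[
P:=P_{n_1}\times\dots\times P_{n_s},\qquad e:=\dim P=\delta_{n_1}+\dots+\delta_{n_s},
\]
\[
Q:=\{(q_1,\dots,q_s)\in B^s\mid q_s=0\},\qquad Q^\circ:=Q\cap F_s(B).
\]
We will apply Lemma \ref{lem:stein} to $Y:=P\times Q^\circ$, which has dimension $e+d(s-1)$.

\smallskip
\noindent\emph{Step 1. The spaces $G_i$ define an open cover of $Y$.}
Let $E$ be the direct sum of the pull-backs to $P$ of the bundles $E_{n_j}$. It has rank $n$, and $L:=\det E$ is very ample. For $(\xi,q)\in P\times Q$, consider the linear map
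\[
\rho_{\xi,q}\colon\cO(\Omega)\to E_\xi=\bigoplus_{j=1}^sH^0(\cO_{\xi_j}),\qquad
f\mapsto\bigg(\sum_{|\alpha|<n_j}\frac{\partial^\alpha f(q_j)}{\alpha!}\,x^\alpha\big|_{\xi_j}\bigg)_{j}.
\]
Fix a basis of $G_i$, and let $\sigma_i(\xi,q)\in L_\xi$ be the exterior product of the images of its elements. The monomials $x^\alpha$ give global sections of each $E_{n_j}$. Hence, if $t_0,\dots,t_r$ is a basis of $H^0(P,L)$, we can write
\begin{equation}\label{eq:sigma}
\sigma_i(\xi,q)=\sum_{l=0}^rc_{il}(q)\,t_l(\xi)
\end{equation}
with $c_{il}$ holomorphic on all of $Q$. Let $Y_i:=\{\sigma_i\neq0\}\subseteq P\times Q$.

If $q_j=q_{j'}$ for some $j\neq j'$, then the components $j$ and $j'$ of $\rho_{\xi,q}(f)$ have the same constant term for every $f$. So $\rho_{\xi,q}$ is not surjective, and all the $\sigma_i$ vanish at $(\xi,q)$. If instead $q\in Q^\circ$, then $\rho_{\xi,q}$ is the restriction to the subscheme $\bigsqcup_j(\xi_j+q_j)$, and by hypothesis some $\sigma_i$ does not vanish. Therefore $Y=Y_1\cup\dots\cup Y_m$.

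\smallskip
\noindent\emph{Step 2. Each $Y_i$ is Stein.}
Embed $P$ in $\PP^r$ by $t_0,\dots,t_r$. By \eqref{eq:sigma}, $Y_i$ is a closed analytic subset of
\[
\Big\{([z],q)\in\PP^r\times Q\ \Big\vert\ \sum_lc_{il}(q)z_l\neq0\Big\}
\simeq\Big\{(z,q)\in\CC^{r+1}\times Q\ \Big\vert\ \sum_lc_{il}(q)z_l=1\Big\}.
\]
The space on the right is a closed analytic subset of the Stein manifold $\CC^{r+1}\times Q$.

\smallskip
\noindent\emph{Step 3. The homology of $Y$.}
Since $P$ is projective of dimension $e$, we have $H_{2e}(P)\neq0$. A radial homeomorphism $B\simeq\RR^{2d}$ identifies $Q^\circ$ with the set of tuples in $F_s(\RR^{2d})$ whose last point is $0$. By translation, $F_s(\RR^{2d})\simeq Q^\circ\times\RR^{2d}$. By \eqref{eq:conf} and the K\"unneth formula, $Y$ has non-zero homology in degree $2e+(2d-1)(s-1)$. Lemma \ref{lem:stein} now gives
\[
2e+(2d-1)(s-1)\leq e+d(s-1)+m-1,
\]
which is the stated inequality.
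\end{proof}

The two extreme types $(1,\dots,1)$ and $(n)$ give the following bounds.

\begin{corollary}\label{cor:lower}
For every domain $\Omega\subseteq\CC^d$,
\[
\gamma_n^{\hol}(\Omega)\geq(d-1)(n-1)+1\qquad\text{and}\qquad\kappa_n^{\hol}(\Omega)\geq\delta_n+1.
\]
\end{corollary}

\section{Minimal families}\label{sec:minimal}

\subsection{Bounded domains}

Here the bounds of the two previous sections coincide.

\begin{theorem}\label{th:bounded}
For every bounded domain $\Omega\subset\CC^d$,
\[
\kappa_n(\Omega)=\kappa_n^{\hol}(\Omega)=\delta_n+1.
\]
The minimum is attained by spaces of polynomials of degree at most $n-1$.
\end{theorem}

\begin{proof}
The closure of $\Omega$ does not meet the hyperplane at infinity. Proposition \ref{prop:contraction} with $k=0$ gives an ideal family of size at most $e_0+1=\delta_n+1$. Corollary \ref{cor:lower} shows that no smaller family exists.
\end{proof}

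An ideal family deals with all types at once. Applying Theorem \ref{th:lower} to a minimal ideal family on a ball, we obtain a statement about Hilbert schemes alone.

\begin{corollary}\label{cor:super}
If $n=n_1+\dots+n_s$ with all $n_j\geq1$, then
\[
\delta_n\geq\delta_{n_1}+\dots+\delta_{n_s}+(d-1)(s-1).
\]
\end{corollary}

\subsection{Unbounded domains}

Corollary \ref{cor:super} says that each additional point in the support costs at least $d-1$ punctual parameters. On a proper linear subspace, the position of that point contributes at most $d-1$ parameters.

\begin{theorem}\label{th:unbounded}
Let $\Omega\subseteq\CC^d$ be a domain.
\begin{enumerate}[(i)]
\item If the closure of $\Omega$ in $\PP^d$ is disjoint from a linear subspace of codimension $k+1$, where $0\leq k\leq d-1$, then $\delta_n+1\leq\kappa_n(\Omega)\leq\delta_n+k+1$.
\item If $\Omega$ is not dense in $\CC^d$, then $\delta_n+1\leq\kappa_n(\Omega)\leq\delta_n+d$.
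\item In all cases, $\delta_n+1\leq\kappa_n(\Omega)\leq\dim\Hilb^n(\CC^d)+1\leq\delta_n+n+d$.
\item For fixed $d$, the number $\kappa_n(\Omega)$ has order $n^{2-2/d}$. If $d\geq3$, then
\[
\lim_{n\to\infty}\frac{\kappa_n(\Omega)}{\dim\Hilb^n(\CC^d)}=1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are in Corollary \ref{cor:lower}. By Corollary \ref{cor:super}, for every type $(n_1,\dots,n_s)$,
\[
\delta_{n_1}+\dots+\delta_{n_s}+ks\leq\delta_n+k+(k-d+1)(s-1).
\]
Since $1\leq s\leq n$, Lemma \ref{lem:dimension} gives $e_k\leq\delta_n+k$ for $k\leq d-1$, and $e_d\leq\delta_n+d+n-1$. Now (i) and (iii) follow from Proposition \ref{prop:contraction}. A point is a linear subspace of codimension $d$, so (ii) is the case $k=d-1$ of (i).

For $d=2$, statement (iv) follows from (iii) and \eqref{eq:briancon}. For $d\geq3$, (iii) shows that $\kappa_n(\Omega)$ and $\dim\Hilb^n(\CC^d)$ differ by at most $n+d$. We conclude by \eqref{eq:BI}, because $2-2/d>1$.
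\end{proof}

\subsection{Entire functions}

The space $\CC^d$ is biholomorphic to a domain to which Theorem \ref{th:unbounded}(i) applies with $k=1$. Domains of this kind are classical examples of the Fatou--Bieberbach phenomenon. We use the theorem in the Appendix of \cite{RR}: if an automorphism $T$ of $\CC^d$ fixes $0$ and all eigenvalues of $T'(0)$ have modulus less than $1$, then the basin $\{x\mid T^j(x)\to0\}$ is an open set biholomorphic to $\CC^d$.

\begin{lemma}\label{lem:FB}
There is a domain $\Omega_0\subset\CC^d$, biholomorphic to $\CC^d$, whose closure in $\PP^d$ does not meet the linear subspace $\{x_0=x_d=0\}$.
\end{lemma}

\begin{proof}
Consider the map
\[
T(x_1,\dots,x_d)=\big(x_1^2+\tfrac12x_2,\ \dots,\ x_{d-1}^2+\tfrac12x_d,\ \tfrac12x_1\big).
\]
It is an automorphism, since $x_1,x_2,\dots,x_d$ can be recovered in this order as polynomials in the entries of $T(x)$. Its differential at the fixed point $0$ is one half of a permutation matrix. Hence the basin $\Omega_0$ of $0$ is biholomorphic to $\CC^d$.

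Put $\mu(x):=\max_{1\leq j<d}|x_j|$, and suppose that $\mu(x)>\max\{2,|x_d|\}$. Then
\[
\mu(T(x))\geq\mu(x)^2-\tfrac12\mu(x)>\tfrac32\mu(x),
\]
while the last coordinate of $T(x)$ has modulus at most $\frac12\mu(x)$. So $T(x)$ satisfies the same assumption, and the orbit of $x$ is unbounded. It follows that $\Omega_0$ is contained in the closed subset of $\PP^d$ defined by
\[
\max_{1\leq j<d}|x_j|\leq\max\{2|x_0|,|x_d|\}.
\]
This subset has no point with $x_0=x_d=0$.
\end{proof}

\begin{theorem}\label{th:entire}
For every domain $\Omega\subseteq\CC^d$, including $\CC^d$ itself,
\[
\delta_n+1\leq\kappa_n^{\hol}(\Omega)\leq\delta_n+2.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:lower}, it is enough to prove the upper bound for $\Omega=\CC^d$. Let $\Phi\colon\CC^d\to\Omega_0$ be a biholomorphism onto the domain of Lemma \ref{lem:FB}. By Theorem \ref{th:unbounded}(i) with $k=1$, there is an ideal family $\{G_i\}$ on $\Omega_0$ of size at most $\delta_n+2$. The map $\Phi$ carries each subscheme $Z$ of length $n$ isomorphically to a subscheme supported in $\Omega_0$, and $\Phi^*G_i$ is unisolvent for $Z$ exactly when $G_i$ is unisolvent for $\Phi(Z)$. Thus $\{\Phi^*G_i\}$ is an ideal family on $\CC^d$.
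\end{proof}

For $d=2$ the two lower bounds of Corollary \ref{cor:lower} are both equal to $n$, by \eqref{eq:briancon}. In view of \eqref{eq:order}, the three theorems of this section then apply to Lagrange interpolation as well.

\begin{corollary}\label{cor:plane}
Let $\Omega\subseteq\CC^2$ be a domain.
\begin{enumerate}[(i)]
\item If $\Omega$ is bounded, then $\gamma_n(\Omega)=\kappa_n(\Omega)=\gamma_n^{\hol}(\Omega)=\kappa_n^{\hol}(\Omega)=n$.
\item If $\Omega$ is not dense, then $n\leq\gamma_n(\Omega)\leq\kappa_n(\Omega)\leq n+1$.
\item In all cases, $n\leq\gamma_n^{\hol}(\Omega)\leq\kappa_n^{\hol}(\Omega)\leq n+1$.
\end{enumerate}
\end{corollary}

\section{Distinct nodes}\label{sec:distinct}

For $d\geq3$ and large $n$, Lagrange families can be much smaller than ideal families. The upper bound in the next theorem is the argument of \cite{Ye}, with translations and dilations factored out.

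\begin{theorem}\label{th:lagrange}
For every domain $\Omega\subseteq\CC^d$,
\[
(d-1)(n-1)+1\leq\gamma_n^{\hol}(\Omega)\leq\gamma_n(\Omega)\leq d(n-1).
\]
\end{theorem}

\begin{proof}
Only the last inequality remains to be proved. If a linear form $\ell$ takes distinct values at $n$ nodes, then $\langle1,\ell,\dots,\ell^{n-1}\rangle$ is unisolvent for them. This condition is invariant under translations and dilations of the nodes. The quotient of $F_n(\CC^d)$ by these transformations is a Zariski open subset $X\subset\PP^{r-1}$, where $r:=d(n-1)$.

For a given point of $X$, the forms that fail to separate the nodes lie in finitely many hyperplanes. So the tuples $(x,\ell_1,\dots,\ell_r)$ in which no $\ell_i$ separates $x$ form a variety of dimension at most $(r-1)+r(d-1)<rd$. Hence, if $\ell_1,\dots,\ell_r$ are general, every configuration is separated by one of them.
\end{proof}

The determinants of a polynomial Lagrange family on $\CC^d$ are alternating polynomials whose common zero set is the \emph{big diagonal} $\Delta:=(\CC^d)^n\setminus F_n(\CC^d)$. Our lower bound is exact if the equations are not required to be determinants. Any improvement of it must therefore use their determinantal form.

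\begin{theorem}\label{th:diagonal}
The smallest number of polynomials whose common zero set is $\Delta$ is
\[
(d-1)(n-1)+1,
\]
and it is attained by alternating polynomials.
\end{theorem}

\begin{proof}
Given $m$ such polynomials, the set of $(p_1,\dots,p_n)\in F_n(\CC^d)$ with $p_n=0$ is a union of $m$ affine open sets and has dimension $d(n-1)$. As in Step 3 of Theorem \ref{th:lower}, we obtain $m\geq(d-1)(n-1)+1$.

For the converse we use a complex version of the stratification of Fox and Neuwirth \cite{FN}. A \emph{pattern} is a sequence $\tau=(\pi_1,\dots,\pi_d)$ of partitions of the set $\{1,\dots,n\}$, each refining the previous one, such that $\pi_d$ consists of singletons. The pattern of $p\in F_n(\CC^d)$ is obtained by putting $a$ and $b$ in the same block of $\pi_j$ when $p_a$ and $p_b$ have the same first $j$ coordinates. Writing $|\pi_j|$ for the number of blocks, set
\[
c(\tau):=\sum_{j=1}^{d}(n-|\pi_j|)\in\{0,\dots,(d-1)(n-1)\}.
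\]
For $a\neq b$, let $j(a,b)$ be the least $j$ such that $\pi_j$ separates $a$ and $b$. Let $L_\tau\subseteq(\CC^d)^n$ be the linear space defined by $x_j(p_a)=x_j(p_b)$ for all $a\neq b$ and $j<j(a,b)$, and put
\[
v_\tau(p):=\prod_{a<b}\big(x_{j(a,b)}(p_a)-x_{j(a,b)}(p_b)\big).
\]
The configurations of pattern $\tau$ are exactly the points of $L_\tau$ at which $v_\tau\neq0$.

Fix a value $c$. If a configuration of pattern $\tau$ lies in $L_{\tau'}$, then each partition of $\tau'$ refines the corresponding partition of $\tau$; so either $\tau'=\tau$ or $c(\tau')<c(\tau)$. Consequently, if $c(\tau)=c$ and $R_\tau$ is the union of the other spaces $L_{\tau'}$ with $c(\tau')=c$, then $v_\tau$ vanishes on $L_\tau\cap R_\tau$. By the Nullstellensatz there is an odd $N$ such that, for all these $\tau$,
\[
v_\tau^N=u_\tau+w_\tau,\qquad u_\tau|_{L_\tau}=0,\quad w_\tau|_{R_\tau}=0.
\]
The polynomial $\sum_{c(\tau)=c}w_\tau$ restricts to $v_\tau^N$ on each $L_\tau$ with $c(\tau)=c$. A permutation $\sigma$ maps $L_\tau$ onto $L_{\sigma\tau}$, and $v_{\sigma\tau}(\sigma p)=\sgn(\sigma)v_\tau(p)$. Since $N$ is odd, the alternating part $f_c$ of this polynomial has the same restrictions.

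Thus $f_c$ vanishes at no configuration whose pattern satisfies $c(\tau)=c$. Being alternating, it vanishes on $\Delta$. The polynomials $f_0,\dots,f_{(d-1)(n-1)}$ therefore have common zero set $\Delta$.
\end{proof}

\begin{remark}\label{rk:general}
On the whole of $\CC^d$, spaces in general position cannot reach the lower bound. Let $W$ be the space of polynomials of degree at most $D$, where $D\geq n$. A set of $n$ nodes is determined by the corresponding quotient of $W$, so these quotients form a constructible subset $X^\circ$ of dimension $dn$ in a Grassmannian. Let $X$ be its closure. Any $dn$ subspaces of dimension $n$ of $W$ define Pl\"ucker hyperplanes, and these have a common point on $X$. If the subspaces are general, that point lies in $X^\circ$, by Lemma \ref{lem:general} applied to the closure of $X\setminus X^\circ$. Hence $dn$ general subspaces of $W$ do not form a Lagrange family on $\CC^d$.
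\end{remark}

\section{Examples: few nodes}\label{sec:examples}

The explicit families below illustrate the sharpness of Corollary \ref{cor:lower}, and we do not claim the planar values as new. The case of three nodes is due to Shekhtman \cite{Sh02}, and we recall the case of four nodes being attributed to K.~Lee and Shekhtman.

\subsection{Two and three nodes}
For $n=2$, Theorem \ref{th:lagrange} gives $\gamma_2(\Omega)=d$ on every domain, and the spaces $\langle1,x_j\rangle$ form a minimal family.

A punctual scheme of length $3$ is either curvilinear or the first-order neighbourhood of the origin in a plane. These two families have dimensions $2d-2$ and $2d-4$, so $\delta_3=2d-2$. By Corollary \ref{cor:lower} and Theorem \ref{th:bounded},
\[
\gamma_3(\Omega)=\kappa_3(\Omega)=2d-1\qquad\text{for every bounded domain }\Omega\subset\CC^d.
\]
In the plane, with coordinates $x,y$, the spaces $\langle1,x,y\rangle$, $\langle1,x,x^2\rangle$ and $\langle1,y,y^2\rangle$ form a Lagrange family on all of $\CC^2$. The first works for non-collinear nodes, and one of the other two works for collinear nodes.

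\subsection{Four nodes in the plane}
Consider the spaces
\begin{align*}
G_1&=\langle1,x,y,xy\rangle,&G_2&=\langle1,x,y,y^2\rangle,\\
G_3&=\langle1,x,x^2,x^3\rangle,&G_4&=\langle1,y,x+y^2,x^2+y^3\rangle.
\end{align*}
For collinear nodes, $G_3$ is unisolvent if the line is not vertical, and $G_4$ is unisolvent if it is. Suppose that exactly three nodes lie on a horizontal line. An element of $G_4$ vanishing at them belongs to $\langle1,y\rangle$, and it is zero if it also vanishes at the fourth node. So $G_4$ is again unisolvent.

In the remaining cases $G_1$ or $G_2$ is unisolvent. Otherwise, since the nodes are not collinear, they would lie on two conics with leading forms $xy$ and $y^2$. These conics also share a point at infinity, so by B\'ezout's theorem they have a common line. This line is horizontal, and the two residual lines meet in a single point. At least three nodes would then lie on a horizontal line, a case already treated. Hence $\gamma_4(\Omega)=4$ for every domain $\Omega\subseteq\CC^2$.

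\medskip

Table \ref{tab:summary} collects the results for arbitrary $n$.

\begin{table}[!ht]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|c|}
\hline
Domain & Functions & Lagrange, $d=2$ & Ideal, $d=2$ & Ideal, any $d$\\
\hline
bounded & polynomial & $n$ & $n$ & $\delta_n+1$\\
not dense & polynomial & $[n,\,n+1]$ & $[n,\,n+1]$ & $[\delta_n+1,\,\delta_n+d]$\\
arbitrary & holomorphic & $[n,\,n+1]$ & $[n,\,n+1]$ & $[\delta_n+1,\,\delta_n+2]$\\
arbitrary & polynomial & $[n,\,2n-2]$ & $[n,\,2n+1]$ & $[\delta_n+1,\,\delta_n+n+d]$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:summary}The size of a minimal unisolvent family, or an interval containing it. For Lagrange interpolation in any dimension, it lies in $[(d-1)(n-1)+1,\,d(n-1)]$ in all four cases.}
\end{table}

\end{document}
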